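\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rf}[1]{$^{#1}$}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tb}{\bar\theta}

\begin{document}

\begin{center}
{\large\bf Flavor Changing Scalar Interactions\\ with Large CP Violation}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{24pt}
{\bf Abstract}
\end{center}

\begin{quote}
Theories with several scalar doublets, in which approximate Abelian
symmetries act only on the fermions, have been thought to need either very
heavy scalars or very small CP violating phases. Neither is necessary. We
find all Yukawa patterns of this kind that allow a Kobayashi--Maskawa phase
while keeping the strong CP angle $\tb$ zero through one loop. There are
three, and they work for any number of doublets and any CP conserving scalar
sector. The simplest accommodates arbitrary quark masses and mixings. In it,
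tree-level scalar exchange contributes nothing to $\epsilon_K$ or to $D$
mixing, and the tree-level bound on the scalar mass $m$ falls from about
20 TeV to about 240 GeV. We obtain the form of $\tb$ to all orders and
calculate its leading two-loop term, which is of order
$2\times10^{-13}\ln^2(\Lambda/m)$ if the pattern holds at a scale $\Lambda$.
No pattern with a Kobayashi--Maskawa phase makes $\tb$ vanish identically
through two loops.
\end{quote}

\vspace{12pt}

When more than one scalar doublet couples to the quarks of a given charge,
the neutral scalars in general change flavor. One can forbid this with a
symmetry that distinguishes the doublets.\rf{1} One can instead leave the
doublets alone, and rely on the approximate $U(1)$ symmetries that keep quark
masses and mixing angles small.\rf{2} Hall and Weinberg\rf{3} studied the
second possibility, taking each Yukawa coupling to be of the order of a
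product of two suppression factors, one for each quark. They found that
scalars near 1 TeV are compatible with the neutral meson mass differences,
but give far too large a value of $\epsilon_K$, and they proposed that all CP
violating phases are of order $10^{-3}$. The Kobayashi--Maskawa (KM) phase
has since been measured to be about $66^\circ$. With phases this large, the
scalars of reference 3 must weigh about 20 TeV.\rf{4}

The known remedies enlarge the symmetry to a non-Abelian one, make some
Yukawa matrices proportional, or let the symmetry act on the scalars after
all.\rf{5} The strongest results for Abelian symmetries are of the last kind.
Extending earlier models,\rf{6,7} Bonnefoy, Hall, Manzari and Noether\rf{4}
considered two doublets with different charges under a softly broken flavor
symmetry. They proved that if the symmetry makes $\tb$ vanish at tree level,
then $\tb$ also vanishes at one loop and the neutral scalar couplings
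conserve CP, so that the bound on the scalar masses returns to about 1 TeV.
With more than two doublets, one-loop contributions to $\tb$ in general
reappear.\rf{7} Separately, many Yukawa matrices with nine nonzero elements
in all are known to fit the data with a real determinant at tree
level.\rf{8}

Here we return to theories with any number of doublets and no symmetry among
them. We shall find a necessary and sufficient condition for such a theory to
have a KM phase with no $\tb$ through one loop. The simplest solution of this
condition turns out also to remove the difficulty with $\epsilon_K$.

Write the quark Yukawa interaction as
\begin{equation}
{\cal L}_Y=-\sum_{n=1}^N\left(\bar Q_L U_n u_R\,\tilde\phi_n
+\bar Q_L D_n d_R\,\phi_n\right)+{\rm H.c.},
\end{equation}
where $N\geq2$ and the $U_n$ and $D_n$ are $3\times3$ matrices. (Leptons with
real couplings would change nothing, and are left out.) Suppose that CP is
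violated only by the parameters that break the flavor symmetries. Each matrix
element is then a sum of symmetry breaking parameters of the right charge,
with unknown real coefficients. An Abelian symmetry of the quarks cannot
relate these coefficients, and cannot tell one doublet from another. We
therefore define a {\em pattern} by confining each of the eighteen elements
to a real-linear subspace of the complex numbers: zero, a line, or the whole
plane. The subspace is the same for all $n$, and the couplings are otherwise
free. The pattern is imposed at a scale $\Lambda$, and departures from it
are generated by loops.

We take the scalar potential and its minimum to conserve CP, but do not
restrict them further. After a real rotation of the doublets, which preserves
any pattern, only $\phi_1$ has an expectation value. With $U\equiv U_1$ and
$D\equiv D_1$, both assumed invertible, the tree-level strong CP angle is
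\begin{equation}
\tb=\theta+\arg\det(UD).
\end{equation}
All phases will be taken modulo $\pi$, since the choice between $\tb=0$ and
$\tb=\pi$ depends only on the signs of couplings. We call a pattern
{\em stable} if, for a fixed $\theta$, both the tree-level $\tb$ and its
one-loop correction vanish for all allowed couplings and scalar potentials.
The one-loop correction is taken at its leading, second, degree in the Yukawa
couplings. Terms of higher degree will be treated later.

To find what stability requires, it is enough to switch on one extra doublet,
whose components $H^+$ and $(H+iA)/\sqrt2$ are mass eigenstates. A real
scalar of mass $m$ with coupling matrix $\Gamma$ shifts a quark mass matrix
$M$ by $\Gamma M^\dagger\Gamma\,[\ln(m^2/\Lambda^2)-1]/16\pi^2$. Adding the
contributions of $H$, $A$ and $H^+$ to $\im\Tr(M^{-1}\delta M)$ gives
\begin{equation}
16\pi^2\,\delta\tb=\frac12\ln\frac{m_H^2}{m_A^2}\,\im(T_{UU}+T_{DD})
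-\ln\frac{m_{H^+}^2}{\Lambda^2}\,\im(T_{UD}+T_{DU})+\cdots,
\label{oneloop}
\end{equation}
where, with each of $X$ and $Y$ standing for $U$ or $D$,
\begin{equation}
T_{XY}=\Tr\left(X_2X^\dagger\,Y_2Y^{-1}\right).
\end{equation}
The omitted terms do not depend on $m_H$ or $m_{H^+}$. Quark wave function
corrections are Hermitian and do not contribute at all. Boson tadpoles shift
the expectation values by real amounts, which cannot matter if the tree-level
$\tb$ vanishes throughout the pattern. Quark tadpoles can give $A$ an
expectation value, but this involves only $m_A$.

The coefficients of the two logarithms must therefore vanish separately.
Rescaling $U_2$ by a real factor then distinguishes $T_{UU}$ from $T_{DD}$,
and rescaling $U$ and $U_2$ together distinguishes $T_{UD}$ from $T_{DU}$.
Hence all four traces are real. Taking $X\neq Y$ and $Y_2=Y$ shows that
$\Tr X_2X^\dagger$ is real, so no element can range over the whole plane.
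Every allowed element thus has a definite phase. Next let $X_2$ consist of
the single element $X_{ik}$, and $Y_2$ of the single element $Y_{lj}$. We
find that
\begin{equation}
Z\equiv X_{ik}\,X^*_{lk}\,Y_{lj}\,(Y^{-1})_{ji}\quad\mbox{is real}
\qquad\mbox{(no sums).}
\label{Z}
\end{equation}
This also holds for $X=Y$ if $j\neq k$. In that case we put both elements
into $X_2$, with independent real coefficients. The cross term in $T_{XX}$ is
$Z+X_{lj}X^*_{ij}X_{ik}(X^{-1})_{kl}$. Multiplying column $k$ of $X$ by a
real number $x$ multiplies the first term by $x^2$ and leaves the second
unchanged, so each is real.

These conditions can be solved completely. Since the determinants are
nonzero, we can label and rephase the right-handed quarks so that all six
diagonal elements are allowed and real. Setting the other elements to zero
shows that $\theta=0$ in this basis. Let us say that $X$ has an arrow
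$i\to k$ if the off-diagonal element $X_{ik}$ is allowed. In each of the
following steps we set the diagonal elements to unity, and switch off all
arrows except those mentioned.

First consider two arrows joining the same pair of generations. If they lie
in one matrix, the determinant $1-X_{il}X_{li}$ must be real. If they lie in
different matrices, let one be $l\to i$ in $Y$. Then (\ref{Z}) with $j=i$ and
$k=l$ or $k=i$ says that $X_{il}Y_{li}$ or $X^*_{li}Y_{li}$ is real. Each
joined pair therefore has an angle $\omega_{ik}=-\omega_{ki}$, which is the
phase of every arrow $i\to k$. If some pair is not joined, or if
\begin{equation}
\delta\equiv\omega_{12}+\omega_{23}+\omega_{31}
\end{equation}
vanishes, all couplings can be made real by rephasing whole generations. A KM
phase thus requires that all three pairs be joined, with $\delta\neq0$.

Second, no matrix can have two arrows $i\to k$ and $l\to k$ with the same
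end. If $X$ had them, the remaining pair would be joined by an arrow that we
may call $l\to i$, in a matrix $Y$ that may or may not be $X$. With only
these three arrows $Y$ is triangular, so $(Y^{-1})_{ii}=1$. Taking $j=i$ then
gives $Z=X_{ik}X^*_{lk}Y_{li}$, whose phase is $\pm\delta$.

Third, no matrix $Y$ can have a path $l\to j\to i$ through three different
generations. If $i$ and $l$ are joined in the other matrix $X$, then for
$k=i$ or $k=l$ the product $X_{ik}X^*_{lk}$ is nonzero with phase
$\omega_{il}$. Since $Y_{lj}(Y^{-1})_{ji}=-Y_{lj}Y_{ji}$, the phase of $Z$ is
again $\pm\delta$. If $i$ and $l$ are joined in $Y$ itself, the arrow
$l\to i$ is excluded by the previous step, and the arrow $i\to l$ gives the
complex determinant $1+Y_{lj}Y_{ji}Y_{il}$.

It follows that two arrows of one matrix that join different pairs must both
point away from the generation they share. There are three pairs and only two
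matrices, so one matrix has two such arrows. Call it $D$, and call the arrows
$1\to2$ and $1\to3$. Any further arrow in $D$ would complete a forbidden
path. The last pair must then be joined in $U$, say by $2\to3$. To this we
may add $3\to2$ or $2\to1$, but not both, and nothing else. Choosing phases
so that $\omega_{12}=\omega_{23}=0$, we have
\begin{equation}
D_n=\begin{pmatrix}d_n&p_n&q_ne^{-i\delta}\\0&s_n&0\\0&0&b_n\end{pmatrix},
\qquad
U_n=\begin{pmatrix}u_n&0&0\\w_n&c_n&r_n\\0&z_n&t_n\end{pmatrix},
\label{pattern}
\end{equation}
where all the lettered coefficients are real. Up to relabeling and rephasing
of the quarks and interchange of $U$ and $D$, {\em a stable pattern that
admits a KM phase must be one of the following three:}
\begin{itemize}
\item Eq.~(\ref{pattern}) with $w_n=z_n=0$. We call this the minimal pattern.
\item Eq.~(\ref{pattern}) with $w_n=0$ and $z_n$ arbitrary.
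\item Eq.~(\ref{pattern}) with $z_n=0$ and $w_n$ arbitrary.
\end{itemize}

Conversely, {\em all three are stable, for any number of doublets and any
scalar masses and mixings.} The determinants are real. Quark tadpoles
conserve CP, because each charge sector by itself can be made real by
rephasing. The scalar mixing matrices are real, so every remaining one-loop
term is a real multiple of some $\im\Tr(X_mX^\dagger Y_nY^{-1})$. For $X=Y$
this vanishes by the same rephasing. For $X\neq Y$, write
$\hat d_n=d_n/d_1$, $\hat p_n=p_n/p_1$, and so on, and drop the subscript on
the couplings of $\phi_1$. Then
\begin{equation}
R_n\equiv D_nD^{-1}=\begin{pmatrix}
\hat d_n&\dfrac ps(\hat p_n-\hat d_n)&
\dfrac qb\,e^{-i\delta}(\hat q_n-\hat d_n)\\[6pt]
0&\hat s_n&0\\0&0&\hat b_n\end{pmatrix}.
\label{R}
\end{equation}
Both here and in $D_mD^\dagger$, the phase occurs only in the 13 or 31
element. But $U_mU^\dagger$ and $U_nU^{-1}$ are real, and in all three cases
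their 13 and 31 elements vanish. The mixed traces are therefore real, which
completes the proof.

In particular a pattern without zeros, like that of reference 3, cannot be
stable if it has a KM phase. Nor are nine elements and a real determinant
enough.\rf{9}

From now on we adopt the minimal pattern.\rf{10} It imposes no relation among
quark masses and mixings. To see this, start from any $U$ and $D$ with $U$
diagonal, and rotate $Q_{L2}$ and $Q_{L3}$ to make $(DD^\dagger)_{23}=0$. The
last two rows of $D$ are then orthogonal, and a rotation of the $d_R$ puts
them in the form (\ref{pattern}). A rotation of $u_{R2}$ and $u_{R3}$ removes
$U_{32}$, and rephasing leaves a single phase.

With $P={\rm diag}(1,1,e^{i\delta})$, all the matrices $P^\dagger D_nP$ are
real. The masses are therefore diagonalized by $P$ and real rotations, and
the quark mixing matrix is
\begin{equation}
V=O_U^T\,P\,O_D,
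\label{V}
\end{equation}
where $O_U$ acts only on the second and third generations. For hierarchical
couplings the columns of $O_D$ are approximately
\begin{equation}
(1,\,-p/s,\,-q/b),\qquad(p/s,\,1,\,-pq/sb),\qquad(q/b,\,0,\,1).
\label{OD}
\end{equation}
Thus $\delta$ is close to the usual KM phase, and
\begin{equation}
|p/s|\simeq|V_{us}/V_{ud}|\simeq0.23,\quad
|q/b|\simeq|V_{ub}|\simeq0.0037,\quad
|r/t|\simeq|V_{cb}|\simeq0.042.
\end{equation}
The diagonal couplings are close to the Yukawa eigenvalues,\rf{11} which we
denote $y_d$, $y_s$, etc. As in reference 3, different doublets are supposed
to have comparable couplings, so that the hatted ratios are of order unity.

Eq.~(\ref{V}) has two exact consequences. In the mass basis just described,
all neutral scalars have CP conserving couplings. In the {\em same} basis the
first row of $V$ is that of $O_D$, so it is real, and so are all $W$ and
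charged scalar couplings among the $u$, $d$ and $s$ quarks. The scalar
exchange amplitude for $K^0\leftrightarrow\bar K^0$ therefore has no phase
relative to the tree amplitudes for kaon decay. Hence {\em tree-level scalar
exchange gives no CP violation in kaon mixing, whatever the value of
$\delta$.} Also, the $u$ quark has no flavor changing neutral couplings, so
{\em there is no tree-level $D^0\leftrightarrow\bar D^0$ transition.} Both
statements hold for any $N$ and any values of the hatted ratios.

We must still check the mass differences. The neutral couplings of $\phi_n$
to the charge $-1/3$ mass eigenstates are
$\lambda=O_D^TP^\dagger R_nPO_D\,{\rm diag}(y_d,y_s,y_b)$, with a similar
formula for charge $2/3$. Using (\ref{R}) and (\ref{OD}), and suppressing the
index $n$, we find to leading order in the mixing angles
\begin{equation}
\begin{aligned}
\lambda_{ds}&\simeq\frac ps(\hat p-\hat s)\,y_s,&
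\lambda_{sd}&\simeq\frac ps(\hat d-\hat s)\,y_d,\\
\lambda_{db}&\simeq\frac qb(\hat q-\hat b)\,y_b,&
\lambda_{bd}&\simeq\frac qb(\hat d-\hat b)\,y_d,\\
\lambda_{sb}&\simeq\frac{pq}{sb}(\hat q-\hat b)\,y_b,\qquad&
\lambda_{bs}&\simeq\frac{pq}{sb}(\hat p-\hat b)\,y_s,\\
\lambda_{ct}&\simeq\frac rt(\hat r-\hat t)\,y_t,&
\lambda_{tc}&\simeq\frac rt(\hat c-\hat t)\,y_c.
\end{aligned}
\label{couplings}
\end{equation}
The first index refers to the left-handed quark. Exchange of the $H$ and $A$
of one extra doublet gives the effective Hamiltonian
$C_4(\bar d_Ls_R)(\bar d_Rs_L)+C_2(\bar d_Ls_R)^2$, together with a much
smaller term in $\lambda_{sd}^2$, where
\begin{equation}
C_4=-\frac{\lambda_{ds}\lambda_{sd}}2
\left(\frac1{m_H^2}+\frac1{m_A^2}\right),\qquad
C_2=-\frac{\lambda_{ds}^2}4\left(\frac1{m_H^2}-\frac1{m_A^2}\right).
\end{equation}
Set the differences of hatted ratios equal to one, and let $m$ be the lighter
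of the two masses. Then $|C_4|\leq2\times10^{-10}/m^2$ and
$|C_2|\leq1\times10^{-9}/m^2$. The limits\rf{12} on the real parts of these
coefficients are $3.6\times10^{-15}$ and $1.8\times10^{-14}$ GeV$^{-2}$.
Both are satisfied, with no cancellation, for
\begin{equation}
m\gtrsim240\ {\rm GeV}.
\label{bound}
\end{equation}
At this mass the coefficient $C_2$ for $B_d$ mixing is at most about
$10^{-14}$ GeV$^{-2}$, against a limit of $7\times10^{-13}$ GeV$^{-2}$. That
for $B_s$ mixing is twenty times smaller still.

For comparison, the couplings of reference 3 have
$|\lambda_{ds}\lambda_{sd}|\approx y_dy_s$. The same inputs then require
1 TeV from the real part of $C_4$ and about 20 TeV from its imaginary part,
in agreement with the figures in reference 4. The bound (\ref{bound}) is
lower than these by factors of about 4 and 80.

We now turn to $\tb$ in higher orders. Assign to the nine nonzero elements of
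$U$ and $D$ the charges that make ${\cal L}_Y$ invariant under separate
rephasings of the nine quark multiplets. The hatted ratios are real and
neutral. To any finite order of perturbation theory, a short-distance
correction to a term in the Lagrangian is a polynomial in these nine elements
and their conjugates, with real coefficients and with the charges of that
term.\rf{13} Regard the multiplets as vertices of a graph, and the elements
as its edges. This graph is connected and has just one cycle. The charges of
a monomial therefore fix the net power of each element, up to a common
integer multiple of the powers in
\begin{equation}
I=D_{12}D_{22}^*U_{23}U_{33}^*D_{33}D_{13}^*=p\,s\,r\,t\,b\,q\,e^{i\delta}.
\end{equation}
The monomials with the charges of $\det D$ are thus
\begin{equation}
dsb,\qquad dsb\,I/s^2,\qquad dsb\,I^*/b^2,
\end{equation}
multiplied by nonnegative powers of $I$, $I^*$ and the squared moduli of the
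elements. For $\det U$ they are $uct$ and $uct\,I/t^2$, with the same
possible factors. Neutral CP-odd quantities, such as corrections to $\theta$
or phases in the scalar potential, are proportional to $\im I$. To first
order in the very small ratios $I/s^2$, $I/b^2$ and $I/t^2$, and to all
orders in the loop expansion, we conclude that
\begin{equation}
\tb=\left(\frac{A_s}{s^2}+\frac{A_b}{b^2}+\frac{A_t}{t^2}\right)\im I,
\label{allorders}
\end{equation}
where the $A$'s are real and contain no inverse powers of the nine elements.
In terms of the Jarlskog invariant $J\simeq3\times10^{-5}$, the quantities
multiplying $A_s$, $A_b$ and $A_t$ have the magnitudes
\begin{equation}
Jy_t^2y_b^2\simeq5\times10^{-9},\qquad
Jy_t^2y_s^2\simeq2\times10^{-12},\qquad
Jy_b^2y_s^2\simeq4\times10^{-16}.
\end{equation}

Only $A_s$ matters for the experimental limit $|\tb|\lesssim10^{-10}$. It has
no one-loop part even if the internal quark masses are kept exactly. Doing so
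replaces $U_mU^\dagger$ in $\Tr(U_mU^\dagger R_n)$ by another real matrix
that does not connect the first generation with the others, and the trace
remains real.

The leading logarithm in $A_s$ can be calculated. With a prime denoting
$16\pi^2\,d/d\ln\mu$, the one-loop renormalization group equations
are\rf{14}
\begin{equation}
D_n'=K_QD_n+D_nK_D+\sum_m\gamma^D_{nm}D_m-2\sum_mU_mU_n^\dagger D_m,
\label{RG}
\end{equation}
and the same with $U$ and $D$ interchanged. Here
$K_Q=\frac12\sum_m(U_mU_m^\dagger+D_mD_m^\dagger)$ and
$K_D=\sum_mD_m^\dagger D_m$. The $\gamma$'s are numbers made from gauge
couplings and traces of two Yukawa matrices. Hence
\begin{equation}
\begin{gathered}
\tb'=-2\im F+\im\sum_{Y,m}\gamma^Y_{1m}\Tr Y_mY^{-1},\\
F=\sum_m\Tr\left(U_mU^\dagger R_m+D_mD^\dagger U_mU^{-1}\right).
\end{gathered}
\end{equation}
At $\Lambda$ this vanishes, so we need $\tb''$ there. The $\gamma$ terms do
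not contribute. Indeed $\gamma$ and $\gamma'$ are neutral polynomials of
lower degree than $I$, and so are real. Also $\Tr Y_mY^{-1}$ and its first
derivative are real, because they are the variations of $\ln\det Y$ and
$(\ln\det Y)'$ under a real change in the direction of the expectation value.

A factor $1/s$ can come only from the first trace in $F$. In the derivative
of this trace $K_D$ cancels, while $K_U$ and the $\gamma$'s give real terms.
The last term of (\ref{RG}) gives traces of products of the $R_n$ and the
$U_mU_k^\dagger$. All these matrices have vanishing 21 and 31 elements, so
the traces do not involve $(R_n)_{13}$, and are real. What remains comes from
$K_Q$ and from the last term in $U_n'$:
\begin{equation}
2\sum_m\Tr\Big[\Big(U_mU^\dagger K_Q-\sum_kD_kD_m^\dagger U_kU^\dagger
-\sum_kU_mU_k^\dagger DD_k^\dagger\Big)R_m\Big].
\end{equation}
The factor $1/s$ is in $(R_m)_{12}$, which multiplies the 21 element of the
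matrix in round brackets. The complex part of that element is
$r_m\sum_k(\frac12t\,b_k-t_k\,b)\,q_ke^{i\delta}$. The term in $\tb''$ that
we want is therefore $2\kappa\,\im I/s^2$, with
\begin{equation}
\kappa=\Big[\sum_m\hat r_m(\hat p_m-\hat d_m)\Big]
\Big[\sum_k\hat q_k(2\hat t_k-\hat b_k)\Big].
\end{equation}
Running from $\Lambda$ down to the scalar masses gives
\begin{equation}
\tb\simeq\kappa\,\frac{\im I}{s^2}
\left(\frac{\ln(\Lambda/m)}{16\pi^2}\right)^2,\qquad
|\tb|\approx2\times10^{-13}\,|\kappa|\ln^2\frac\Lambda m.
\label{theta}
\end{equation}
Two-loop terms with fewer logarithms are subject to (\ref{allorders}), but we
have not calculated their coefficients. As it should, $\kappa$ vanishes for a
single doublet.\rf{15}

For $N\geq2$, $\kappa$ does not vanish identically, and the term
(\ref{theta}) cannot cancel identically against terms with a different
dependence on $s$ or $\Lambda$. The other two stable patterns contain the
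minimal one, and the calculation is symmetric between $U$ and $D$. Hence
{\em no pattern that admits a KM phase keeps $\tb$ identically zero through
two loops.} One-loop stability is the most that this class of theories
allows.

The zeros of the minimal pattern can be enforced in a renormalizable theory
of the Nelson--Barr type.\rf{16} Add two heavy vector-like $SU(2)$ singlet
quarks: ${\cal B}$, of charge $-1/3$, belonging to the first generation, and
${\cal T}$, of charge $2/3$, belonging to the second. Let CP and the three
generation numbers be conserved, except by three soft masses proportional to
complex numbers $\xi_2$, $\xi_3$ and $\xi'$. Then $\theta=0$, the ordinary
Yukawa matrices are real and diagonal, and the new terms are
\begin{equation}
\begin{aligned}
\Delta{\cal L}={}&-\sum_n\left(f_n\bar Q_{L1}{\cal B}_R\,\phi_n
+f'_n\bar Q_{L2}{\cal T}_R\,\tilde\phi_n\right)\\
&-M\bar{\cal B}_L({\cal B}_R+\xi_2d_{R2}+\xi_3d_{R3})
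-M'\bar{\cal T}_L({\cal T}_R+\xi'u_{R3})+{\rm H.c.},
\end{aligned}
\end{equation}
with $f_n$, $f'_n$, $M$ and $M'$ real. Below $\Lambda\approx M\approx M'$ we
set the two heavy combinations of right-handed fields to zero. This gives
\begin{equation}
(D_n)_{12}=-f_n\xi_2,\qquad(D_n)_{13}=-f_n\xi_3,\qquad
(U_n)_{23}=-f'_n\xi',
\end{equation}
which after rephasing is the minimal pattern, with $\hat p_n=\hat q_n$.

Normalizing the kinetic terms rescales the last column of $U_n$, and
multiplies each $D_n$ on the right by $(1+\xi^\dagger\xi)^{-1/2}$, where
$\xi=(0,\xi_2,\xi_3)$. This factor drops out of $R_n$ and $\arg\det D$. It is
made real by the same rephasing as the $D_n$, so the exact tree-level
statements above are unaffected. It does give $D_mD^\dagger$ a 32 element of
order $bs\,\xi_2\xi_3^*$. By (\ref{oneloop}) the resulting $\tb$ is of order
$\im I/16\pi^2t^2f_1^2\approx3\times10^{-18}/f_1^2$ times a logarithm, which
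is negligible for $f_1\gtrsim10^{-2}$.

We close with some experimental consequences of the minimal pattern. The
numbers here are order-of-magnitude estimates, and not the result of a fit.

(1) CP violation in $K$ and $B$ decays is due to the KM phase, and is large
where the standard model says it is large. Loops do give the neutral scalar
couplings $\lambda_{ds}$ and $\lambda_{sd}$ a phase, but only by passing
through the third generation. This phase is of order
$|V_{ub}V_{cb}/V_{us}|\approx7\times10^{-4}$ times a loop factor. The small
phase that had to be postulated in reference 3 is thus supplied by the
observed mixing angles.

(2) Eq.~(\ref{theta}) gives $|\tb|\approx10^{-11}|\kappa|$ for
$\Lambda/m=10^3$. The corresponding neutron electric dipole moment is about
$2\times10^{-27}|\kappa|\;e$ cm, to be compared with the limit\rf{17} of
$1.8\times10^{-26}\;e$ cm. For $|\kappa|\approx1$ this limit is reached only
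at $\Lambda/m\approx10^{10}$. A loop with a top quark and a charged scalar
also gives the $d$ quark a moment directly. Apart from a logarithm it is of
order $eJy_t^2m_d/16\pi^2m^2\approx10^{-29}(1\ {\rm TeV}/m)^2\;e$ cm. The
smallness of $\tb$ does rely on the pattern being corrected only by loops. If
physics at $\Lambda$ supplied every allowed product of the nine elements with
a coefficient of order unity, (\ref{allorders}) would give
$|\tb|\approx5\times10^{-9}$.

(3) According to (\ref{couplings}), every doublet has
\begin{equation}
|\lambda_{sb}/\lambda_{db}|\simeq|V_{us}/V_{ud}|\simeq0.23
\end{equation}
at the scale $\Lambda$, whatever the hatted ratios. Minimal flavor violation
would give $|V_{ts}/V_{td}|\approx5$. Tree-level scalar exchange is therefore
much more important in $B_d\to\mu^+\mu^-$ than in $B_s\to\mu^+\mu^-$. Top
quark loops add to $\lambda_{sb}$ a term of order
$|V_{cb}|y_by_t^2\ln(\Lambda^2/m^2)/16\pi^2$, so the ratio at low energies is
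sensitive to $\Lambda$.

(4) The one large flavor changing coupling is $\lambda_{ct}\approx0.04$. If
the 125 GeV boson $h$ contains an extra doublet with amplitude $\sin\chi$,
the branching ratio for $t\to ch$ is about
$2\times10^{-4}(\hat r-\hat t)^2\sin^2\chi$, with a mostly left-handed charm
quark. The decay $t\to uh$ is absent at tree level.

(5) Eq.~(\ref{bound}) concerns tree-level meson mixing, and does not say that
scalars of 240 GeV pass every test. Direct searches, and loops with top
quarks and charged scalars in $b\to s\gamma$ and meson mixing, will usually
demand larger masses unless the extra doublets couple rather weakly to the
top quark. But constraints of this sort apply also to theories that obey the
selection rule of reference 1. For the minimal pattern it is these, rather
than tree-level flavor change, that decide how light the scalars can be.

\vspace{18pt}
\noindent{\bf References}

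\begin{enumerate}
%1
\item S. L. Glashow and S. Weinberg, Phys. Rev. D15, 1958 (1977).
%2
\item A. Antaramian, L. J. Hall and A. Ra\v{s}in, Phys. Rev. Lett. 69, 1871
(1992). See also T. P. Cheng and M. Sher, Phys. Rev. D35, 3484 (1987).
%3
\item L. J. Hall and S. Weinberg, Phys. Rev. D48, R979 (1993),
hep-ph/9303241.
%4
\item Q. Bonnefoy, L. Hall, C. A. Manzari and B. Noether, arXiv:2506.13853.
%5
\item Examples of the three approaches are, respectively, G. D'Ambrosio,
G. F. Giudice, G. Isidori and A. Strumia, Nucl. Phys. B645, 155 (2002);
D. Egana-Ugrinovic, S. Homiller and P. Meade, arXiv:1908.11376; and
G. C. Branco, W. Grimus and L. Lavoura, hep-ph/9601383.
%6
\item P. M. Ferreira, L. Lavoura and J. P. Silva, arXiv:1102.0784;
P. M. Ferreira and L. Lavoura, arXiv:1904.08438. This two-doublet model has a
$Z_3$ symmetry acting on the scalars, real neutral couplings, and no one-loop
$\tb$. In parts of its parameter space it allows scalars of a few hundred
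GeV.
%7
\item L. Hall, C. A. Manzari and B. Noether, arXiv:2407.14585. Triangular
mass matrices, obtained from three doublets with different flavor charges,
were used earlier by S. L. Glashow, hep-ph/0110178.
%8
\item N. Arkani-Hamed, C. Figueiredo, L. J. Hall and C. A. Manzari,
arXiv:2607.27315. These authors also represent such textures by graphs with
one cycle, as we do below.
%9
\item For instance, if $V_{ub}$ comes from $U_{13}$ and the other two angles
come from $D_{12}$ and $D_{23}$, then $|\im Z|\approx Jy_t^2$, and the
one-loop $\tb$ is of order $10^{-7}$. Not every unstable pattern is excluded
by experiment, however. With $U$ diagonal and $D$ upper triangular,
(\ref{oneloop}) gives a term of order
$Jy_b^2\ln(m_H^2/m_A^2)/32\pi^2\approx2\times10^{-11}\ln(m_H^2/m_A^2)$.
%10
\item As a form for the mass matrices this is not new. It is a nine-link
texture in the sense of reference 8, and its nine elements are among the
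twelve of the two-doublet example in Appendix C of the first paper of
reference 7, where each element couples to only one doublet. Here every
doublet couples to every element.
%11
\item We use $y_d=1.4\times10^{-5}$, $y_s=2.7\times10^{-4}$,
$y_b=1.4\times10^{-2}$ and $y_t=0.87$, at a scale of 1 TeV. See S. Antusch
and V. Maurer, JHEP 11, 115 (2013).
%12
\item M. Bona et al. (UTfit Collaboration), JHEP 03, 049 (2008). The allowed
range given there for $\im C_4$ in the kaon system is
$(-1.8\mbox{ to }0.9)\times10^{-17}$ GeV$^{-2}$.
%13
\item Arguments of this type are standard. For their use with $\tb$ see
P. Agrawal and K. Howe, arXiv:1712.05803, and A. Valenti and L. Vecchi,
arXiv:2105.09122. The contribution of standard model loops at longer
distances is negligible; see J. Ellis and M. K. Gaillard, Nucl. Phys. B150,
141 (1979).
%14
\item P. M. Ferreira, L. Lavoura and J. P. Silva, Phys. Lett. B688, 341
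(2010).
%15
\item There is a further check. In references 4 and 7 CP is broken only by
scalar mass terms, so no $\ln\Lambda$ can appear. In the example mentioned in
note 10, $p$ and $d$ couple to the same doublet, and the first factor of
$\kappa$ indeed vanishes.
%16
\item A. E. Nelson, Phys. Lett. 136B, 387 (1984); S. M. Barr, Phys. Rev.
Lett. 53, 329 (1984); L. Bento, G. C. Branco and P. A. Parada, Phys. Lett.
B267, 95 (1991). CP violation was tied to the breaking of Abelian flavor
symmetries, in supersymmetric theories, by Y. Nir and R. Rattazzi, Phys.
Lett. B382, 363 (1996).
%17
\item C. Abel et al., Phys. Rev. Lett. 124, 081803 (2020). We take
$|d_n|\approx2\times10^{-16}|\tb|\;e$ cm; see M. Pospelov and A. Ritz, Ann.
Phys. 318, 119 (2005).
\end{enumerate}

\end{document}
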